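\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{addendum}{Addendum}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}_*}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}

\title{Limits of link signatures via a Hermitian pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate of Cimasoni, Markiewicz and Politarczyk on the limits of the multivariable signature of a colored link as one variable tends to~$1$. When the other variables are fixed, the signature is that of a linear pencil of Hermitian forms, built from a Seifert surface for a single component. The estimate is read off from this pencil, with no need to extend the signature to the full torus. The argument gives one sharper inequality, which implies both their three-dimensional and their four-dimensional estimate.
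\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on limits of signatures}

Let $L=L_1\cup\dots\cup L_\mu$ be a colored link in~$S^3$, that is, an oriented link partitioned into $\mu$ non-empty sublinks. Its multivariable signature $\sigma_L$ and nullity $\eta_L$ are integer-valued functions on $\T^\mu=(S^1\setminus\{1\})^\mu$, which for $\mu=1$ are those of Levine and Tristram~\cite{CF}. The matrix defining them is zero at $\omega_1=1$, so their behavior near that value is not apparent from the definition. We write $\omega_1\to1^\pm$ for $\omega_1=e^{2\pi i\theta}$ with $\theta\to0^\pm$.

Suppose that $\mu\ge2$ and that $L_1=K$ is a knot. Set $L'=L\setminus K$, fix $\omega'=(\omega_2,\dots,\omega_\mu)\in\T^{\mu-1}$, and let
\[
\ell_j=\lk(K,L_j),\qquad \upsilon=\omega_2^{\ell_2}\cdots\omega_\mu^{\ell_\mu},\qquad N=\sum_{K'\subset L'}|\lk(K,K')|,
\]
where $K'$ runs over the components of~$L'$. Denote by $X_L$ the exterior of~$L$, and by $A(L)=H_1(X_L;\C[\Z^\mu])$ its Alexander module.

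If $\upsilon=1$, the twisted coefficients $\C^{(1,\omega')}$ are trivial on the torus $\partial\nu(K)$, and the other boundary tori of $X_L$ are acyclic. By Poincar\'e duality, the kernel of
\[
H_1(\partial\nu(K);\C)\longrightarrow H_1(X_L;\C^{(1,\omega')})
\]
is then a Lagrangian line. In terms of the meridian $m$ and the Seifert longitude $\lambda$ of~$K$, it is spanned either by $\lambda-\kappa m$ with $\kappa\in\R$, or by~$m$, in which case we put $\kappa=\infty$. The quantity $\kappa=(K/L')(\omega')$ is the \emph{slope} of Degtyarev, Florens and Lecuona~\cite{DFL}. Define
\[
(s,\varepsilon)=\begin{cases}
(\sgn\kappa,\,0)&\text{if $\upsilon=1$ and $\kappa\ne0,\infty$;}\\
(0,\,1)&\text{if $\upsilon=1$ and $\kappa=0$;}\\
(0,\,-1)&\text{if $\upsilon=1$ and $\kappa=\infty$;}\\
(0,\,0)&\text{if $\upsilon\ne1$.}
\end{cases}
\]
The main theorem of Cimasoni, Markiewicz and Politarczyk \cite[Theorems~1.6 and~5.15]{CMP} is the following.

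\begin{theorem}\label{thm:CMP}
Let $L=K\cup L'$ and $\omega'\in\T^{\mu-1}$ be as above.
\begin{enumerate}
\item If $N>0$, then
\[
\Big|\lim_{\omega_1\to1^\pm}\sigma_L(\omega_1,\omega')-\sigma_{L'}(\omega')\Big|\le\eta_{L'}(\omega')+N-1-\rank A(L).
\]
\item If $N=0$, then
\[
\Big|\lim_{\omega_1\to1^\pm}\sigma_L(\omega_1,\omega')-\sigma_{L'}(\omega')-s\Big|\le\eta_{L'}(\omega')+\varepsilon-\rank A(L).
\]
\end{enumerate}
\end{theorem}

Their proof has three stages. They first extend $\sigma_L$ and $\eta_L$ to $(S^1)^\mu$, using plumbed manifolds, bordism over $\Z^\mu$ and $\rho$-invariants. They then prove Torres-type formulas for the extensions, using the Novikov--Wall theorem. Finally, they represent the extensions by matrices, using spectral sequences and the freeness of certain projective modules. These extensions are studied further in~\cite{CFP}, and are described by generalized Seifert matrices in~\cite{CCS} for links with at most two components. A separate argument with C-complexes gives a second estimate \cite[Theorem~1.8]{CMP}, which is better than Theorem~\ref{thm:CMP} for large linking numbers but does not detect the slope.

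\subsection{Results}

Define $\psi\colon S^1\to\R$ by $\psi(1)=0$ and $\psi(e^{2\pi i\theta})=1-2\theta$ for $0<\theta<1$, so that $\psi(\bar z)=-\psi(z)$. Set
\[
\rho=\sum_{j=2}^\mu\ell_j\,\psi(\omega_j)-\psi(\upsilon).
\]
We prove the following inequality, from which Theorem~\ref{thm:CMP} follows by bounding~$|\rho|$.

\begin{theorem}\label{thm:main}
Let $L=K\cup L'$ and $\omega'\in\T^{\mu-1}$ be as above. Then
\[
\Big|\lim_{\omega_1\to1^\pm}\sigma_L(\omega_1,\omega')-\sigma_{L'}(\omega')\mp\rho-s\Big|\le\eta_{L'}(\omega')+\varepsilon-\rank A(L).
\]
\end{theorem}

It also implies the second estimate of~\cite{CMP}, without the assumption made there that each $L_j$ is a knot.

\begin{corollary}\label{cor:3D}
Let $\tau=1$ if $\upsilon=1$, and $\tau=0$ otherwise. Then
\[
\Big|\lim_{\omega_1\to1^\pm}\sigma_L(\omega_1,\omega')-\sigma_{L'}(\omega')\mp\rho\Big|\le\eta_{L'}(\omega')+\tau-\rank A(L).
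\]
\end{corollary}

The idea is to treat $K$ as a knot in the exterior of~$L'$, with coefficients twisted by~$\omega'$. A Seifert surface for $K$ then provides two Hermitian forms $G$ and~$J$, independent of~$\theta$, such that
\[
\sigma_L(e^{2\pi i\theta},\omega')=\sigma\big(G+\cot(\pi\theta)J\big).
\]
The limits are governed by $J$ and by the restriction of $G$ to the radical of~$J$. The first of these forms comes from the intersection form of a surface, and contributes~$\pm\rho$. The second is a form computing $\sigma_{L'}(\omega')$, with at most one extra row and column, which contribute $s$ and~$\varepsilon$.

Apart from basic facts on homology with local coefficients, the only result we quote is the standard four-dimensional description of $\sigma_L$ and $\eta_L$ on~$\T^\mu$ (Proposition~\ref{prop:4D}), which is also the starting point of~\cite{CMP}. The extensions to $(S^1)^\mu$ and their Torres-type formulas are neither used nor reproved.

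Several ingredients have precedents. Computing intersection forms from a Seifert surface pushed into the four-ball is classical \cite{KT,Lit,Ko}, and was extended to C-complexes in~\cite{CFT}. The systematic use of the acyclicity of a circle is due to Viro~\cite{Viro}. The rescaling in Lemma~\ref{lem:pencil} is the one applied to C-complexes in \cite[Section~3.2]{CMP}. Lemma~\ref{lem:surface} is a known case of the Atiyah--Patodi--Singer signature formula \cite{APS,Ati}, which we prove directly. The view of the slope as a twisted self-linking number goes back to~\cite{KY,DFL}; see also~\cite{DFL2} for its computation from Seifert forms.

\subsection*{Organisation of the article}
Section~\ref{sec:prelim} gathers elementary facts on Hermitian forms and twisted homology. In Section~\ref{sec:limits}, we construct the pencil and prove the three statements above. Section~\ref{sec:compl}, which is not needed for these proofs, treats limits in which $\omega'$ varies as well, and the Levine--Tristram signature.

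\section{Background and preliminaries}\label{sec:prelim}

We begin with two lemmas of linear algebra (Section~\ref{sub:linalg}). We then recall the four-dimensional description of the invariants (Section~\ref{sub:twisted}) and compute twisted intersection forms of surfaces (Section~\ref{sub:surfaces}).

\subsection{Hermitian forms}\label{sub:linalg}

Let $E$ be a finite-dimensional complex vector space. Hermitian forms are linear in the first variable and may be degenerate. We write $\sigma$ for the signature, and $\eta$ for the nullity, which is the dimension of the radical.

\begin{lemma}\label{lem:pencil}
Let $G$ and $J$ be Hermitian forms on~$E$, and let $R$ be the radical of~$J$. For real $x$ with $\pm x$ large enough, the signature and nullity of $G+xJ$ are constant and satisfy
\[
\big|\sigma(G+xJ)-\sigma(G|_R)\mp\sigma(J)\big|\le\eta(G|_R)-\eta(G+xJ).
\]
\end{lemma}

\begin{proof}
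The minors of $G+xJ$ are polynomials in~$x$. Hence its rank is eventually constant, and then so is its signature. Write $E=R\oplus R'$, and multiply the vectors of a basis of $R'$ by $|x|^{-1/2}$. The matrix of $G+xJ$ becomes
\[
\begin{bmatrix}G|_R&O(|x|^{-1/2})\\ O(|x|^{-1/2})&\pm J|_{R'}+O(|x|^{-1})\end{bmatrix}.
\]
It converges to $G|_R\oplus\pm J|_{R'}$, which has signature $\sigma(G|_R)\pm\sigma(J)$ and nullity $\eta(G|_R)$. Near the limit, the non-zero eigenvalues of the limit keep their signs, and exactly $\eta(G|_R)-\eta(G+xJ)$ of its zero eigenvalues become non-zero.
\end{proof}

\begin{lemma}\label{lem:isotropic}
Fix a Hermitian form on~$E$. If $U$ is a subspace with $U\subset U^\perp$, then
\[
\sigma(E)=\sigma(U^\perp)\quad\text{and}\quad\eta(E)=\eta(U^\perp)-\codim U^\perp.
\]
\end{lemma}

\begin{proof}
Replacing $U$ by a complement of $U\cap E^\perp$ in $U$ does not change~$U^\perp$, so we may assume $U\cap E^\perp=0$. A complement $U'$ of $U^\perp$ then pairs perfectly with~$U$, so $U\oplus U'$ is non-degenerate of signature zero. If $E_0$ is its orthogonal complement, we have orthogonal sums $E=(U\oplus U')\perp E_0$ and $U^\perp=U\perp E_0$. Both formulas follow.
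\end{proof}

\subsection{Twisted homology and link signatures}\label{sub:twisted}

All coefficient systems are flat Hermitian line bundles, and we omit them from the notation when they are clear. A chain is a sum of simplices carrying flat sections. A transverse intersection point of two chains counts with its sign, multiplied by the Hermitian product of the two sections. By Poincar\'e duality, the radical of the intersection form of a compact oriented manifold of even dimension is the image of the homology of its boundary.

A connected space with non-trivial holonomy has $H_0=H^0=0$. A circle with non-trivial holonomy is therefore acyclic, and by the K\"unneth formula so is its product with any space.

A \emph{bounding surface} for a colored link $L$ is a union $F=F_1\cup\dots\cup F_\mu$ of compact connected oriented surfaces, properly and locally flatly embedded in~$B^4$, which meet only in transverse double points and satisfy $\partial F_j=L_j$. For $\omega\in\T^\mu$, its exterior $W$ carries the coefficient system $\C^\omega$ with holonomy $\omega_j$ along a positive meridian of~$F_j$. (The opposite convention for holonomy conjugates the system, which does not affect signatures, nullities or slopes.)

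\begin{proposition}[\cite{Viro}; {\cite[Proposition~1.1 and Section~3]{CNT}}]\label{prop:4D}
For every bounding surface and every $\omega\in\T^\mu$, the intersection form on $H_2(W;\C^\omega)$ has signature $\sigma_L(\omega)$. Moreover, $\eta_L(\omega)=\dim H_1(X_L;\C^\omega)$.
\end{proposition}

\begin{lemma}\label{lem:nullity}
For $\omega\in\T^\mu$, we have $\eta_L(\omega)\ge\rank A(L)$. If $H_1(W;\C^\omega)=0$, then the intersection form on $H_2(W;\C^\omega)$ has nullity $\eta_L(\omega)$.
\end{lemma}

\begin{proof}
The inequality holds because evaluation at $\omega$ cannot increase the ranks of the cellular boundary matrices of $X_L$ over $\C[\Z^\mu]$.

The radical of the form is the kernel of $H_2(W)\to H_2(W,\partial W)$, a map between spaces of equal dimension. If $H_1(W)=0$, its cokernel is $H_1(\partial W)$. Now $\partial W$ is glued along tori from $X_L$ and from products of surfaces with meridians. These tori and products are acyclic, so $H_1(\partial W)\cong H_1(X_L)$.
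\end{proof}

\subsection{Twisted intersection forms of surfaces}\label{sub:surfaces}

Let $D=[0,1]^2$ be the square with its usual orientation, $I$ its bottom side and $o$ its center. Let $\Omega$ be $D$ minus a small open disc around~$o$. Give $\Omega$ the coefficient system with counterclockwise holonomy $z=e^{2\pi i\theta}\ne1$, trivialized along~$I$. Then $\Omega$ is acyclic. Fix two nearby points $p<q$ of~$I$, symmetric about its midpoint.

\begin{lemma}\label{lem:loops}
There are $1$-chains $\gamma_p,\gamma_q$ in~$\Omega$, meeting $\partial\Omega$ only at $p$ and $q$ respectively, such that $\partial\gamma_p=p$, $\partial\gamma_q=q$ and
\[
\gamma_p\cdot\gamma_q=\frac1{1-z}=\frac12+\frac i2\cot(\pi\theta).
\]
\end{lemma}

\begin{proof}
Consider a diamond-shaped loop with lowest vertex~$p$, running counterclockwise around the hole. Give it the section that starts at $1$ and hence ends at~$z$, so that its boundary is $(z-1)p$. This loop crosses its horizontal translate based at $q$ exactly twice. The upper crossing is positive, and the two sections agree there. The lower crossing is negative, and the sections there are $1$ and~$z$, since the first loop has just started and the second is about to end. The intersection number is therefore $1-\bar z$. Dividing both loops by $z-1$ gives $\gamma_p$ and~$\gamma_q$.
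\end{proof}

\begin{lemma}\label{lem:surface}
Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$, endowed with a coefficient system. The Hermitian form $\frac1{2i}\,\alpha\cdot\beta$ on $H_1(\Sigma)$ has signature $-\sum_C\psi(z_C)$, where $C$ runs over the oriented boundary circles and $z_C$ is the holonomy along~$C$.
\end{lemma}

\begin{proof}
Neither quantity changes if we cut along a simple closed curve~$\Gamma$. For the sum, this follows from $\psi(\bar z)=-\psi(z)$. For the signature, it is Novikov additivity: apply Lemma~\ref{lem:isotropic} to the image $U$ of $H_1(\Gamma)$, whose orthogonal is the image of $H_1(\Sigma\setminus\Gamma)$ by duality. So we may assume that $\Sigma$ is a pair of pants.

If all three holonomies are trivial, both quantities vanish. Otherwise at least two are non-trivial. Then $\Sigma$ consists of two copies $\Omega^1,\Omega^2$ of~$\Omega$, with holonomies $z_k=e^{2\pi i\theta_k}$ where $0<\theta_k<1$, glued along $I$ by the reflection that exchanges $p$ and~$q$. By Mayer--Vietoris, $H_1(\Sigma)\cong H_0(I)=\C$, and the cycles $\gamma^1_p-\gamma^2_q$ and $\gamma^1_q-\gamma^2_p$ represent the same generator~$\alpha$. Hence
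\[
\frac1{2i}\,\alpha\cdot\alpha=\frac1{2i}\Big(\frac1{1-z_1}-\frac1{1-\bar z_2}\Big)=\frac{\cot(\pi\theta_1)+\cot(\pi\theta_2)}4.
\]
The sign of this number is $\sgn(1-\theta_1-\theta_2)=\psi(z_1)+\psi(z_2)-\psi(z_1z_2)$. This is the claimed value, because the boundary holonomies are $\bar z_1$, $\bar z_2$ and~$z_1z_2$.
\end{proof}

\section{Limits of multivariable signatures}\label{sec:limits}

The pencil is constructed in Section~\ref{sub:pencil}. The terms that Lemma~\ref{lem:pencil} attaches to it are computed in Section~\ref{sub:terms}, and the estimates follow in Section~\ref{sub:proofs}.

\subsection{Construction of the pencil}\label{sub:pencil}

For the moment, let $L=L_1\cup L'$ be any colored link: $L_1$ may be disconnected and $L'$ may be empty. Let $F'$ be a bounding surface for~$L'$, with exterior~$V$, so that $X_{L'}\subset\partial V$. Choose a connected Seifert surface $S$ for $L_1$ transverse to~$L'$. If $L'$ is non-empty, we arrange by a finger move that $S$ meets it at least twice. Put $\Sigma=S\cap X_{L'}$, which is $S$ with one small disc removed around each point of $S\cap L'$.

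Thicken $S$ to $S\times I\subset S^3$, meeting $L'$ in $(S\cap L')\times I$, and attach $S\times D$ to $B^4$ along $S\times I$. We choose the direction of $I$ so that the product orientation of $S\times D$ extends that of~$B^4$. This adds a collar over a part of the boundary, so the result is again a four-ball. It contains the surfaces
\[
F_1=S\times\{o\}\quad\text{and}\quad F'\cup\big((S\cap L')\times D\big),
\]
which meet transversally. Shrinking the added collar identifies the new boundary sphere with $S^3$, and the boundaries of these surfaces with $L_1$ and~$L'$. We thus have a bounding surface for~$L$, with exterior
\[
W=V\cup_{\Sigma\times I}(\Sigma\times\Omega).
\]

Let $\omega=(\omega_1,\omega')\in\T^\mu$. Since $F_1$ is disjoint from the original ball, $\C^\omega$ restricts to $\C^{\omega'}$ on~$V$. On $\Sigma\times\Omega$, it is the product of $\C^{\omega'}$ with the system of holonomy $\omega_1$ on~$\Omega$. In particular $\Sigma\times\Omega$ is acyclic, and excision gives
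\begin{equation}\label{eq:excision}
H_*(W;\C^\omega)\cong H_*(W,\Sigma\times\Omega;\C^\omega)\cong H_*(V,\Sigma\times I;\C^{\omega'}).
\end{equation}

\begin{lemma}\label{lem:H1}
Every colored link has a bounding surface whose exterior satisfies $H_1(W;\C^\omega)=0$ for all $\omega\in\T^\mu$.
\end{lemma}

\begin{proof}
Add the colors one at a time by the construction above, starting from the empty link and $V=B^4$. At each step $H_0(\Sigma)\to H_0(V)$ is injective: it is an isomorphism if $L'$ is empty, and $H_0(\Sigma)=0$ otherwise. So $H_1(V)=0$ implies $H_1(V,\Sigma\times I)=0$, and hence $H_1(W)=0$ by~\eqref{eq:excision}.
\end{proof}

From now on, $L=K\cup L'$ and $\omega'$ are as in the introduction, and $F'$ is chosen as in Lemma~\ref{lem:H1}. Thus $H_1(V)=0$, and $H_1(W)=0$ by the proof just given. The space
\[
E=H_2(V,\Sigma\times I;\C^{\omega'})
\]
does not depend on~$\omega_1$. As $H_2(\Sigma)=0$, it fits into the exact sequence
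\begin{equation}\label{eq:ses}
0\longrightarrow H_2(V)\longrightarrow E\stackrel{\partial}{\longrightarrow}H_1(\Sigma)\longrightarrow0.
\end{equation}
The subsets $\Sigma\times p$ and $\Sigma\times q$ of $\partial V$ are disjoint, so there is an intersection pairing between $H_2(V,\Sigma\times p)$ and $H_2(V,\Sigma\times q)$. We identify both spaces with $E$ and denote this pairing by $a\cdot b$. Define
\[
G(a,b)=a\cdot b-\frac12\,\partial a\cdot\partial b\quad\text{and}\quad J(a,b)=\frac1{2i}\,\partial a\cdot\partial b,
\]
where $\partial a\cdot\partial b$ is computed in~$\Sigma$.

\begin{proposition}\label{prop:pencil}
The forms $G$ and $J$ are Hermitian. For $\omega_1=e^{2\pi i\theta}\ne1$, the form $G+\cot(\pi\theta)J$ has signature $\sigma_L(\omega_1,\omega')$ and nullity $\eta_L(\omega_1,\omega')$.
\end{proposition}

\begin{proof}
Represent two classes of $E$ by chains $a,b$ in general position that meet $\partial V$ only along their boundaries $\alpha\times p$ and $\beta\times q$, where $\alpha,\beta$ are transverse cycles in~$\Sigma$. Since $\partial(\alpha\times\gamma_p)=-\alpha\times p$, the corresponding classes under~\eqref{eq:excision} are represented by the cycles
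\[
\hat a=a+\alpha\times\gamma_p\quad\text{and}\quad\hat b=b+\beta\times\gamma_q
\]
in~$W$. We count their intersections in $V$ and in $\Sigma\times\Omega$ separately. By Lemma~\ref{lem:loops},
\[
\hat a\cdot\hat b=a\cdot b-(\alpha\cdot\beta)(\gamma_p\cdot\gamma_q)=G(a,b)+\cot(\pi\theta)J(a,b),
\]
where the minus sign comes from exchanging the one-dimensional factors $\gamma_p$ and~$\beta$. So $G+\cot(\pi\theta)J$ is the intersection form of~$W$. It is Hermitian for every~$\theta$, hence so are $G$ and~$J$. Proposition~\ref{prop:4D} and Lemma~\ref{lem:nullity} give its signature and nullity.
\end{proof}

\subsection{The pencil at infinity}\label{sub:terms}

The next statement takes the place of the Torres-type formulas of~\cite{CMP}.

\begin{proposition}\label{prop:terms}
Let $R$ be the radical of~$J$. Then
\[
\sigma(J)=\rho,\qquad\sigma(G|_R)=\sigma_{L'}(\omega')+s,\qquad\eta(G|_R)=\eta_{L'}(\omega')+\varepsilon.
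\]
\end{proposition}

\begin{proof}
The boundary of $\Sigma$ consists of~$K$, with holonomy~$\upsilon$, and of one circle with holonomy $\omega_j^{-e}$ for each point of $S\cap L_j$ of sign $e=\pm1$. Since $\partial$ is onto in~\eqref{eq:ses}, Lemma~\ref{lem:surface} gives $\sigma(J)=\rho$.

For the same reason, $R$ is the preimage under $\partial$ of the radical of $H_1(\Sigma)$. That radical is the image of $H_1(\partial\Sigma)=H_1(K)$, which injects because $H_2(\Sigma,\partial\Sigma)\cong H^0(\Sigma)=0$. Put $H=H_2(V)\subset R$. The restriction $G|_H$ is the intersection form of~$V$, so it has signature $\sigma_{L'}(\omega')$ and nullity $\eta_{L'}(\omega')$. If $\upsilon\ne1$, then $H_1(K)=0$ and $R=H$, and we are done.

Suppose that $\upsilon=1$, and trivialize the coefficients near~$K$. For $b\in R$, write $\partial b=y(b)[K]$. Then $y$ is a non-zero linear form on $R$ with kernel~$H$. We take $K\times q$ as the core of $\nu(K)$, and $K\times p$ as the Seifert longitude~$\lambda$.

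Let $c$ be a $2$-chain in $X_{L'}$ whose boundary is a multiple of~$\lambda$. It defines a class in~$R$, and we claim that
\begin{equation}\label{eq:collar}
G(c,b)=(c\cdot K)\,\overline{y(b)}\qquad\text{for all }b\in R,
\end{equation}
where $c\cdot K$ is the intersection number with the core in~$X_{L'}$. Indeed, $G(c,b)=c\cdot b$ because $\partial c\cdot\partial b=0$. Represent $b$ by a chain that equals $y(b)\,(-1,0]\times K$ in a collar $(-1,0]\times X_{L'}$, and push the interior of $c$ to the level~$-\frac12$. The two chains then meet exactly at the points of $c\cap K$ on that level, with the same signs as in~$X_{L'}$. This proves~\eqref{eq:collar}.

The definition of the slope supplies such a chain. Let $\Delta$ be a meridian disc of $\nu(K)$, so that $\partial\Delta=m$ and $\Delta\cdot K=1$.
\begin{itemize}
\item If $\kappa\ne\infty$, there is a $2$-chain $c_0$ in $X_L$ with $\partial c_0=\lambda-\kappa m$. The chain $c=c_0+\kappa\Delta$ satisfies $y(c)=1$ and $c\cdot K=\kappa$. By~\eqref{eq:collar}, $c$ is orthogonal to $H$ and $G(c,c)=\kappa$. Hence $G|_R\cong G|_H\oplus(\kappa)$.
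\item If $\kappa=\infty$, there is a $2$-chain $c_0$ in $X_L$ with $\partial c_0=m$. The cycle $c=\Delta-c_0$ defines a class in $H$, and $c\cdot K=1$. By~\eqref{eq:collar}, the orthogonal of $c$ in $R$ is exactly~$H$. Lemma~\ref{lem:isotropic} with $U=\C c$ gives $\sigma(G|_R)=\sigma(G|_H)$ and $\eta(G|_R)=\eta(G|_H)-1$.
\end{itemize}
In both cases, passing from $H$ to $R$ adds $s$ to the signature and $\varepsilon$ to the nullity.
\end{proof}

\subsection{Proofs of the estimates}\label{sub:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\omega_1\to1^\pm$, the number $x=\cot(\pi\theta)$ tends to~$\pm\infty$. By Lemma~\ref{lem:pencil} and Propositions~\ref{prop:pencil} and~\ref{prop:terms}, the signature $\sigma_L(\omega_1,\omega')$ is eventually constant and satisfies
\[
\big|\sigma_L(\omega_1,\omega')-\sigma_{L'}(\omega')-s\mp\rho\big|\le\eta_{L'}(\omega')+\varepsilon-\eta_L(\omega_1,\omega').
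\]
Finally, $\eta_L(\omega_1,\omega')\ge\rank A(L)$ by Lemma~\ref{lem:nullity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3D} and Theorem~\ref{thm:CMP}]
By definition $|s|+\varepsilon\le\tau$, so the corollary follows from Theorem~\ref{thm:main} and the triangle inequality. If $N=0$, then $\upsilon=1$ and $\rho=0$, and Theorem~\ref{thm:main} is the second part of Theorem~\ref{thm:CMP}.

Assume that $N>0$. Form a list $z_1,\dots,z_N$ in which each component $K'\subset L_j$ with $j\ge2$ contributes $|\lk(K,K')|$ copies of $\omega_j^{\sgn\lk(K,K')}$. Then $\upsilon=z_1\cdots z_N$ and
\begin{equation}\label{eq:rho}
\rho=\psi(z_1)+\dots+\psi(z_N)-\psi(z_1\cdots z_N).
\end{equation}
Write $z_k=e^{2\pi i\theta_k}$ with $0<\theta_k<1$, and let $t=\theta_1+\dots+\theta_N\in(0,N)$. If $t\notin\Z$, then $\tau=0$ and $\rho=N-1-2\lfloor t\rfloor$. If $t\in\Z$, then $\tau=1$ and $\rho=N-2t$. In both cases,
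\begin{equation}\label{eq:bound}
|\rho|+\tau\le N-1.
\end{equation}
The first part of Theorem~\ref{thm:CMP} now follows from Corollary~\ref{cor:3D}.
\end{proof}

The correction term in \cite[Theorem~1.8]{CMP} is defined as $\sum_{k<N}r(z_k,z_{k+1}\cdots z_N)$, where
\[
r(z,w)=\sgn\big[i(zw-1)(\bar z-1)(\bar w-1)\big]=\psi(z)+\psi(w)-\psi(zw).
\]
This sum telescopes to~\eqref{eq:rho}, so Corollary~\ref{cor:3D} does contain that theorem.

\begin{example}
Let $L$ be the torus link $T(2,2n)$, and let $\omega_2=e^{2\pi ik/n}$ with $0<k<n$. Then $\upsilon=1$ and $\rho=n-2k$. An annulus on the standard torus joins the curve $\lambda+nm$ to the acyclic torus $\partial\nu(L_2)$, so $\kappa=-n$. As $L_2$ is unknotted, Theorem~\ref{thm:main} gives
\[
\lim_{\omega_1\to1^\pm}\sigma_L(\omega_1,\omega_2)=\pm(n-2k)-1,
\]
in agreement with the direct computation in \cite[Section~2.2]{CMP}. Neither Theorem~\ref{thm:CMP} nor Corollary~\ref{cor:3D} determines these limits.
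\end{example}

\section{Further limits}\label{sec:compl}

Two other assertions of~\cite{CMP} follow from the same method. The first concerns arbitrary sequences converging to $(1,\omega')$, and the second the case of a single color.

\subsection{Limits in which all variables move}

\begin{addendum}
Theorem~\ref{thm:CMP} and Corollary~\ref{cor:3D} remain true if the limit is replaced by $\sigma_L(\zeta)$, for any $\zeta=(\zeta_1,\zeta')\in\T^\mu$ close enough to $(1,\omega')$. Here $\pm$ is the sign of $\operatorname{Im}\zeta_1$.
\end{addendum}

\begin{proof}
For every $\zeta\in\T^\mu$, the homology of $\Sigma$ is concentrated in degree~$1$. The homology~\eqref{eq:excision} is concentrated in degree~$2$, since $H_0(W)$, $H_1(W)$ and $H_4(W)$ vanish and $H_3(W)$ is dual to $H_1(W,\partial W)=0$. The cellular boundary maps of $\Sigma$ and of $(V,\Sigma\times I)$ therefore have constant rank. So $H_1(\Sigma)$ and $E$ form vector bundles as $\zeta'$ varies, on which $\partial$, $G$ and $J$ are continuous.

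The rescaling in Lemma~\ref{lem:pencil} applies equally to continuous families $G,J$ in which $J$ has constant rank, because the radicals then form a subbundle. This condition holds near $\omega'$ if $\upsilon\ne1$ or if $N=0$. In these cases $\sigma_L(\zeta)$ satisfies the inequality of Theorem~\ref{thm:main}, and we conclude as before.

Suppose that $\upsilon=1$ and $N>0$. Choose a continuous family of hyperplanes in $H_1(\Sigma)$ which at $\omega'$ is complementary to~$[K]$. Near~$\omega'$, the intersection form is non-degenerate on these hyperplanes. On their preimages in~$E$, the form $J$ thus has radical $H_2(V)$ and signature~$\rho$, and the rescaling applies there. By interlacing of eigenvalues, restriction to a hyperplane changes exactly one of the signature and the nullity, and changes it by~$\pm1$. Hence
\[
\big|\sigma_L(\zeta)-\sigma_{L'}(\omega')\mp\rho\big|\le\eta_{L'}(\omega')+1-\eta_L(\zeta).
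\]
Lemma~\ref{lem:nullity} and~\eqref{eq:bound} complete the proof.
\end{proof}

\subsection{The Levine--Tristram signature}

For an oriented link $L=K_1\cup\dots\cup K_n$, let $\mathit{Lk}_L$ be the symmetric matrix whose off-diagonal entries are $\lk(K_j,K_k)$ and whose rows sum to zero. The following is \cite[Theorem~1.1]{CMP}, which extends a result of Borodzik and Zarzycki~\cite{BZ}. The possibility of a three-dimensional proof is noted in \cite[Section~5.2]{CMP}.

\begin{theorem}
For every oriented link $L$, viewed as a $1$-colored link,
\[
\Big|\lim_{\omega\to1}\sigma_L(\omega)-\sigma(\mathit{Lk}_L)\Big|\le\eta(\mathit{Lk}_L)-1-\rank A(L).
\]
\end{theorem}

\begin{proof}
Let $M$ be a Seifert matrix of a connected Seifert surface. For $\omega=e^{2\pi i\theta}$, we have
\[
\frac{(1-\omega)M+(1-\bar\omega)M^T}{|1-\omega|^2}=G+\cot(\pi\theta)J,\qquad G=\frac{M+M^T}2,\quad J=\frac{M-M^T}{2i}.
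\]
Since $\bar J=-J$, we have $\sigma(J)=0$. The radical $R$ of $J$ is that of the intersection form of the surface. It is generated by the classes~$[K_j]$, subject only to the relation $\sum_j[K_j]=0$. As $G([K_j],[K_k])=\lk(K_j,K_k)$ for $j\ne k$, the pull-back of $G|_R$ to $\C^n$ is~$\mathit{Lk}_L$. Hence $\sigma(G|_R)=\sigma(\mathit{Lk}_L)$ and $\eta(G|_R)=\eta(\mathit{Lk}_L)-1$. Lemmas~\ref{lem:pencil} and~\ref{lem:nullity} give the result.
\end{proof}

\end{document}
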